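\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[An elementary proof for thin obstacle problems in 2D]{An elementary proof of the structure theorem for thin obstacle problems with measurable coefficients in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferreri, Spolaor and Velichkov proved that a solution of a planar thin obstacle problem with bounded measurable coefficients is quasiconformally equivalent to a harmonic one, and that its non-contact set is locally a finite union of segments. Their proof combines the measurable Riemann mapping theorem with Lewy's theorem on the harmonic problem. We give a proof that uses neither. The finiteness comes from two test functions. The change of variables is then explicit: near a contact point it is a power of $u+iv$, where $v$ is the stream function of the solution $u$.
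\end{abstract}

\maketitle
\tableofcontents

\noindent{\footnotesize\textbf{AMS-Subject Classification.} 35R35, 30C62.}

\section{Introduction}

Identify $\R^2$ with $\C$, write $z=x+iy$, and set $B_r^+=B_r\cap\{y>0\}$ and $B_r'=B_r\cap\{y=0\}$. Let $A$ be a measurable matrix field on $B_1^+$, not necessarily symmetric, with
\[
A\xi\cdot\xi\ge\lambda|\xi|^2\quad\text{and}\quad |A\xi|\le\Lambda|\xi|\qquad\text{for all }\xi\in\R^2,
\]
where $\lambda,\Lambda>0$. A function $u\in H^1(B_1^+)$ with $u\ge0$ on $B_1'$ \emph{solves the thin obstacle problem} for $A$ if
\begin{equation}\label{e:VI}
\int_{B_1^+}A\nabla u\cdot\nabla\varphi\ge0
\end{equation}
for every \emph{admissible} $\varphi$, that is, every $\varphi\in H^1(B_1^+)$ that vanishes on $\partial B_1\cap\{y>0\}$ and satisfies $u+\varphi\ge0$ on $B_1'$. The problem with $A=I$ is called \emph{harmonic}. We give a new proof of \cite[Theorem 1.1]{FSV}, which we state as follows.

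\begin{theorem}[Structure of the solutions to the thin obstacle problem]\label{t:main}
Let $u$ solve the thin obstacle problem for $A$. Then $u$ is continuous in $B_1^+\cup B_1'$, and:
\begin{enumerate}[\rm(a)]
\item for every $r<1$, the non-contact set $\mathcal C:=B_1'\cap\{u>0\}$ meets $B_r$ in finitely many disjoint open segments;
\item there is a quasiconformal homeomorphism $f:\R^2\to\R^2$, fixing the origin and preserving the upper half-plane, such that $h:=u\circ f$ solves the harmonic thin obstacle problem in $B_s^+$ for some $s>0$.
\end{enumerate}
\end{theorem}

This result is used in \cite{FSV,FSV2} to show that the branch points of several free boundary problems are isolated. Its proof in \cite{FSV} replaces $A$ by a symmetric matrix of determinant one, obtains $f$ from the measurable Riemann mapping theorem, and transports \eqref{e:VI} through $f$. This gives (b), and (a) is then deduced from the harmonic case, which is a theorem of Lewy \cite{Lewy}.

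We prove the two claims in the opposite order, because once (a) is known there is no equation left to solve. The ideas are the following.
\begin{itemize}
\item The stream function $v$ satisfies $A\nabla u\cdot\nabla v=0$, so a cutoff in $v$ produces no error term in \eqref{e:VI}. Such a cutoff shows that each non-contact segment near the origin is connected, within $\{u>0\}$, to a point where $u\ge\delta$, with $\delta>0$ independent of the segment. Compactness and the minimum principle then give (a).
\item By (a), on each side of a contact point either $u$ or $v$ vanishes along the axis. Hence $(u+iv)^2$ is real there and extends by reflection.
\item If $k$ is the winding number of the extension, its $k$-th root has winding number one and is therefore injective. This root is the new coordinate.
\end{itemize}

\begin{remark}[Comparison with \cite{FSV}]
The argument in \cite{FSV} takes less space than ours because it quotes the two theorems above. Here no Beltrami equation is solved, no Sobolev function or trace is transported through a quasiconformal map, and nothing about the harmonic thin obstacle problem is assumed. Claim (a) and the new coordinate require only Sobolev calculus and winding numbers. The Riemann mapping theorem enters once, to turn a local coordinate into a map of the whole plane. The proof also shows that $u-u(0)$ is locally equivalent to a \emph{homogeneous} function, see \eqref{e:normal-form}. On the other hand, the construction in \cite{FSV} gives one coordinate on all of $B_1^+$, while ours is local, as the statement is. Claim (a) is local by nature: it fails with $r=1$ for the harmonic solution $\operatorname{Re}\big((1-z)^2\sin^2\log(1-z)\big)$.
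\end{remark}

\begin{remark}[Earlier work]
The use of $u+iv$ for measurable coefficients goes back to Bers and Nirenberg \cite{BN}. Counting components of level sets by the maximum principle is a classical planar technique; see \cite{AM}, and \cite{Lewy,Ath} for finiteness results on thin obstacles. Squaring and reflecting is the usual way to treat the complex \emph{gradient} of a solution \cite{Kin,AN}. The closest precedent for that step is \cite{DSV}, where it is applied to a quasiregular gradient; this needs second derivatives, which are not available here. The continuity proof below is Widman's hole filling \cite{Wid}, and Lemma \ref{l:qr} is classical. What appears to be new is the direct proof of (a) through the cutoff in $v$, and the deduction of (b) from (a).
\end{remark}

\section{Proof of Theorem \ref{t:main}}

A map $G$ from an open subset of $\C$ to $\C$ is \emph{quasiregular} if it is continuous, belongs to $H^1_{\rm loc}$ and, for some constant $K$, satisfies
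\begin{equation}\label{e:qr}
|DG|^2\le KJ_G\quad\text{a.e.},\qquad\text{where }J_G:=\det DG.
\end{equation}
It is \emph{quasiconformal} if it is also injective. A holomorphic function of a quasiregular map is quasiregular. All our rectangles have sides parallel to the axes. We use two local properties of these maps, which are proved from the definition in Appendix \ref{s:appendix}.

\begin{lemma}\label{l:qr}
Let $G$ be a non-constant quasiregular map on an open rectangle $U$.
\begin{enumerate}[\rm(i)]
\item For each $w\in\C$, almost every horizontal line and almost every vertical line misses $G^{-1}(w)$.
\item If $0\in U$ and $G(0)=0$, then $G=g^k$ near $0$, for an integer $k\ge1$ and an orientation-preserving quasiconformal map $g$.
\end{enumerate}
\end{lemma}

\subsection{The stream function}
By \eqref{e:VI}, the field $A\nabla u$ is divergence free in $B_1^+$, so $A\nabla u=(v_y,-v_x)$ for some $v\in H^1(B_1^+)$. With $F:=u+iv$ we have
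\begin{equation}\label{e:stream}
A\nabla u\cdot\nabla v=0,\qquad A\nabla u\cdot\nabla u=J_F\ge\frac{\lambda}{1+\Lambda^2}\,|DF|^2 .
\end{equation}

\begin{lemma}\label{l:stream}
The map $F$ is continuous in $B_1^+\cup B_1'$, and hence quasiregular in $B_1^+$. On $B_1'$,
\begin{equation}\label{e:bc}
u\ge0,\qquad v\text{ is non-decreasing},\qquad v\text{ is locally constant on }\{u>0\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B_{2r}(z_0)\subset B_1$ be either centered on $B_1'$ or contained in $B_1^+$, and set
\[
T:=B_1^+\cap B_{2r}(z_0)\setminus B_r(z_0),\qquad E(r):=\int_{B_1^+\cap B_r(z_0)}|\nabla u|^2 .
\]
In the first case let $m\ge0$ be the mean of $u$ over the flat part of $\partial T$; in the second let $m$ be its mean over $T$. If $0\le\eta\le1$ is a standard cutoff between the two discs, then $\eta(m-u)$ is admissible, and the Poincar\'e inequality in $T$ gives
\[
\lambda E(r)\le\int_T(m-u)\,A\nabla u\cdot\nabla\eta\le C\big(E(2r)-E(r)\big).
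\]
Thus $E(r)\le\theta E(2r)$ with $\theta=\theta(\lambda,\Lambda)<1$. We iterate, using $B_r(x_0+iy_0)\subset B_{2r}(x_0)$ when $r\ge y_0$, and obtain $E(r)\le Cr^{2\alpha}$ for some $\alpha\in(0,1)$, locally uniformly in $z_0\in B_1^+\cup B_1'$. Since $|\nabla v|\le\Lambda|\nabla u|$, the even extensions of both $u$ and $v$ have this energy decay, which implies H\"older continuity by Morrey's lemma.

For $\varphi\in C_c^\infty(B_1)$, an integration by parts gives
\[
\int_{B_1^+}A\nabla u\cdot\nabla\varphi=\int_{B_1^+}(v_y\varphi_x-v_x\varphi_y)=-\int_{B_1'}v\,\varphi_x\,dx .
\]
This is non-negative if $\varphi\ge0$. It is zero if $B_1'\cap\operatorname{supp}\varphi\subset\mathcal C$, since then $\pm\varepsilon\varphi$ are admissible for small $\varepsilon$. This proves \eqref{e:bc}.
\end{proof}

From now on we normalize $v(0)=0$. By translation, scaling and compactness, it is enough to prove (a) for one radius $\rho>0$. If $F$ is constant in $U:=(-\frac12,\frac12)\times(0,\frac12)$, both claims are trivial, with $f$ the identity. We therefore assume that it is not. By Lemma \ref{l:qr}(i), $F$ is then constant on no open subset of $U$.

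\subsection{Finiteness of the non-contact set. Proof of (a)}

\begin{lemma}\label{l:components}
Let $R=[a,b]\times[0,c]\subset B_1$, let $\Gamma$ be the union of its top and lateral sides, and let $t>0$. Then every connected component of either of the sets
\[
R\cap\{u<t\}\qquad\text{and}\qquad R\cap\{u>0,\ |v|<t\}
\]
meets $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that a component $W$ misses $\Gamma$. Set $\varphi=0$ outside $W$, and on $W$ set, respectively,
\[
\varphi=t-u\qquad\text{or}\qquad\varphi=-\Big(1-\frac{|v|}{t}\Big)u .
\]
The set $W$ is relatively open in $\{y\ge0\}$, and the chosen expression is continuous and vanishes on its relative boundary. Hence $\varphi\in H^1(B_1^+)$. Also $u+\varphi\ge0$ on $B_1'$, so $\varphi$ is admissible. By \eqref{e:stream}, on $W$ the quantity $A\nabla u\cdot\nabla\varphi$ equals $-J_F$ or $-(1-|v|/t)J_F$. So \eqref{e:VI} forces $J_F=0$, and thus $DF=0$, a.e.\ in $W$. Then $\nabla\varphi=0$ a.e., so $\varphi\equiv0$. But $\varphi\neq0$ on $W$.
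\end{proof}

If $u(0)>0$, then $\mathcal C$ contains an interval $(-\rho,\rho)$ and we are done. Let $u(0)=0$, so that $F(0)=0$.

We first choose $R$. The map $F$ cannot vanish on an open interval $I\subset(-\frac12,\frac12)$ of the axis. Otherwise its extension by zero to $I\times(-\frac12,\frac12)$ would be a non-constant quasiregular map violating Lemma \ref{l:qr}(i). Hence $F\ne0$ on some interval on each side of the origin. Lemma \ref{l:qr}(i), applied in $U$, now gives $a<0<b$ and $c>0$ such that $R\subset\overline U$ and $F\neq0$ on $\Gamma$. Fix $\delta,\rho>0$ with
\[
\max\{|u|,|v|\}\ge\delta\quad\text{on }\Gamma,\qquad |v|<\delta\quad\text{on }[-\rho,\rho]\subset(a,b).
\]

For $x\in\mathcal C\cap(-\rho,\rho)$, let $\Omega_x$ be the component of $R\cap\{u>0\}$ containing $x$. By Lemma \ref{l:components} with $t=\delta$, the set $\Omega_x$ contains a point of $\Gamma$ at which $|v|<\delta$, and so $u\ge\delta$. The components of $R\cap\{u>0\}$ are disjoint, are open in $R$, and cover the compact set $\Gamma\cap\{u\ge\delta\}$. Only finitely many of them can meet this set, so there are finitely many distinct $\Omega_x$.

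It remains to check that $\Omega_x=\Omega_{x'}$ and $x<x'$ imply $[x,x']\subset\mathcal C$. Join $x$ to $x'$ by a path in $\Omega_x$, and let $t>0$ be the minimum of $u$ along it. If $u(x_0)=0$ for some $x_0\in(x,x')$, Lemma \ref{l:components} gives a path in $R\cap\{u<t\}$ from $x_0$ to $\Gamma$. The endpoints of the two paths alternate along $\partial R$, so the paths meet. This is impossible, as $u\ge t$ on one and $u<t$ on the other. \qed

\subsection{The change of variables. Proof of (b)}
By (a), after decreasing $\rho$, each of the intervals $(-\rho,0)$ and $(0,\rho)$ is either contained in $\mathcal C$ or disjoint from it. In the first case $v=v(0)$ on that interval, by \eqref{e:bc}. In the second $u=u(0)=0$ on it. Therefore
\[
G:=\big(F-F(0)\big)^2
\]
is real on $(-\rho,\rho)$. The reflection $G(\bar z):=\overline{G(z)}$ is continuous across the axis and preserves \eqref{e:qr}, so it extends $G$ to a non-constant quasiregular map on $(-\rho,\rho)^2$. By Lemma \ref{l:qr}(ii), $G=g^k$, with $g$ quasiconformal in a neighborhood of some disc $\overline{B_r}$.

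On $(0,r]$ the function $g^k$ is real and non-zero, so $g$ has constant argument there. After rotating $g$, we have $g>0$ on $(0,r]$ and $G=\pm g^k$. Now $g(z)$ and $\overline{g(\bar z)}$ are continuous non-vanishing $k$-th roots of the same function on $\overline{B_r}\setminus\{0\}$, and they agree on $(0,r]$. Hence they coincide. By injectivity, $g(z)$ is real exactly when $z$ is, and $g$ is increasing on $[-r,r]$. As $g$ preserves orientation, it maps $B_r^+$ into the upper half-plane. Taking square roots, with $\arg g\in[0,\pi]$, we get
\begin{equation}\label{e:normal-form}
F=F(0)+\omega\,g^{k/2}\quad\text{in }B_r^+\cup B_r',\qquad\text{for a constant $\omega$ with }\omega^4=1.
\end{equation}
Moreover $k\ge2$. Indeed, $F-F(0)$ has direction $\omega$ on $(0,r)$ and $\omega i^k$ on $(-r,0)$. By \eqref{e:bc}, both directions are real if $u(0)>0$, while $\omega\in\{1,i\}$ and $\omega i^k\in\{1,-i\}$ if $u(0)=0$. Either case excludes $k=1$.

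Near the origin we could now take $f=g^{-1}$. To obtain a map of the whole plane, let $\Phi$ be the Riemann map of $B_r$ onto the Jordan domain $g(B_r)$, with $\Phi(0)=0$ and $\Phi'(0)>0$. It commutes with conjugation, by uniqueness, and extends to a homeomorphism of the closures, by Carath\'eodory's theorem. We recall two basic facts \cite[Chapters I and IV]{LV}: inverses and compositions of quasiconformal maps are quasiconformal; and a homeomorphism $f$ of $\overline{B_r}$ that fixes $0$ and is quasiconformal inside extends quasiconformally to $\C$ by the reflection $f(z)=r^2/\overline{f(r^2/\bar z)}$. We apply them to
\[
f:=g^{-1}\circ\Phi .
\]
The resulting map fixes $0$, preserves $B_r^+$ and the upper half-plane, and is increasing on $\R$.

Finally, fix $0<s<r$ and write $F\circ f=h+ih^*$, so that $h=u\circ f$. By \eqref{e:normal-form},
\[
h+ih^*=F(0)+\omega\,\Phi^{k/2}.
\]
This function is holomorphic in $B_s^+$, and $C^1$ in $\overline{B_s^+}$ because $k\ge2$. The conditions \eqref{e:bc} are unchanged by an increasing homeomorphism of the axis, so $h\ge0$, $h^*_x\ge0$ and $h\,h^*_x=0$ on $B_s'$. Since $-h_y=h^*_x$, Green's formula gives, for every $\varphi$ admissible for $h$ in $B_s^+$,
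\[
\int_{B_s^+}\nabla h\cdot\nabla\varphi=\int_{B_s'}h^*_x\,\varphi\,dx=\int_{B_s'}h^*_x\,(h+\varphi)\,dx\ge0 .
\]
Thus $h$ solves the harmonic thin obstacle problem in $B_s^+$. \qed

\appendix

\section{Local structure of quasiregular maps}\label{s:appendix}

Lemma \ref{l:qr} is contained in the theorems of Sto\"ilow and Reshetnyak. The direct proof below is a planar version of the logarithmic estimate in \cite{MV,OZ}, followed by the degree argument of \cite{TY}. The two integral identities that we use are instances of Stokes' theorem for smooth maps. They pass to continuous $H^1_{\rm loc}$ maps by mollification.

\subsection{Lines missing a fiber. Proof of Lemma \ref{l:qr}(i)}
We may take $w=0$. Let $R\subset U$ be a closed rectangle on which $G\not\equiv0$, and let $\eta\in C_c^\infty(U)$ equal $1$ on $R$. After multiplying $G$ by a constant, we have $|G|\le\frac12$ on $\operatorname{supp}\eta$. For $n\ge4$ and $|\zeta|\le\frac12$, set
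\[
L_n(\zeta):=\log\log\frac1{|\zeta|^2+1/n}.
\]
This is the logarithm of a positive superharmonic function, so $|\nabla L_n|^2\le-\Delta L_n$. The form $\beta:=\partial_1L_n(G)\,dG_2-\partial_2L_n(G)\,dG_1$ satisfies $d\beta=\Delta L_n(G)\,J_G\,dx\wedge dy$. Hence, by \eqref{e:qr},
\[
I_n:=\int\eta^2|\nabla L_n(G)|^2|DG|^2\le-K\int\eta^2\,d\beta=2K\int\eta\,d\eta\wedge\beta\le2K\|\nabla\eta\|_{L^2}\,I_n^{1/2}.
\]
So $\int_R|\nabla(L_n\circ G)|^2\le I_n$ is bounded in $n$. By Fubini's theorem and Fatou's lemma, on almost every horizontal or vertical segment crossing $R$ the oscillation of $L_n\circ G$ is bounded along a subsequence. Call these segments good.

Since $L_n(0)\to\infty$, while $L_n(\zeta)$ has a finite limit for $\zeta\neq0$, on a good segment $G$ vanishes either everywhere or nowhere. As $G\not\equiv0$ on $R$, some good horizontal segment contains no zero. Every good vertical segment crosses it, and so contains no zero. In turn, the same holds for every good horizontal segment. We conclude by exhausting $U$ with a sequence of such rectangles. \qed

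\subsection{Extraction of the root. Proof of Lemma \ref{l:qr}(ii)}
For a closed rectangle $R\subset U$ and $w\notin G(\partial R)$, let $\deg(G,R,w)$ be the winding number of $G|_{\partial R}$ around $w$. Recall that
\begin{equation}\label{e:degree}
\int_R\psi(G)\,J_G=\deg(G,R,w)\int_\C\psi
\end{equation}
whenever $\psi$ is continuous and compactly supported in a disc around $w$ that misses $G(\partial R)$. Taking $\psi\ge0$ with $\psi(w)>0$, we see that the degree is non-negative. If $w=G(z)$ for some $z\in R$, it is at least one: otherwise $J_G=0$ a.e.\ near $z$, so $G\equiv w$ near $z$, contrary to (i). Again by (i), any finitely many points of $R\cap G^{-1}(w)$ can be separated by a grid of lines that miss $G^{-1}(w)$. Adding the degrees of the cells, we obtain
\begin{equation}\label{e:count}
\#\big(R\cap G^{-1}(w)\big)\le\deg(G,R,w).
\end{equation}

By (i), some rectangle around the origin has no zero of $G$ on its boundary, and by \eqref{e:count} it contains finitely many zeros. We can thus choose a rectangle $R$ around the origin in which $G$ vanishes only at $0$. Let $k:=\deg(G,R,0)\ge1$. The function $G/z^k$ has winding number zero along $\partial R$, so it has a continuous logarithm $\ell$ on $R\setminus\{0\}$. Set
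\[
g:=z\,e^{\ell/k},\qquad g(0):=0 .
\]
Then $g^k=G$, so $g$ is continuous, and $g$ has winding number one around $0$ along the boundary of every rectangle $R'\subset R$ around the origin.

Away from $0$, the map $g$ is locally a holomorphic function of $G$. So it satisfies \eqref{e:qr} there, with $J_g=k^{-2}|G|^{2/k-2}J_G$. For small $\varepsilon$, \eqref{e:degree} and monotone convergence give
\[
\int_{R\cap\{|G|<\varepsilon\}}J_g=\frac1k\int_{B_\varepsilon}|\zeta|^{2/k-2}<\infty .
\]
Hence $Dg$ is square integrable near $0$. A point is removable for $H^1$, so $g$ is quasiregular in the interior of $R$. We may therefore apply \eqref{e:count} to $g$ on a smaller rectangle $R'$ around the origin. For $w$ close to $0$ we have $\deg(g,R',w)=1$, so $w$ has at most one preimage in $R'$. Thus $g$ is injective near $0$, and it preserves orientation since its degree is one. \qed

\end{document}
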